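\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\M}{\mathscr M}
\newcommand{\X}{\mathscr X}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Two-sided bounds and $L^q$ majorants]{Two-sided bounds and $L^q$ majorants for martingale measure densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a random variable $f$ is dominated by an unnormalized martingale measure density from $L^q$, $1<q\le\infty$. We solve this problem for an arbitrary family of continuous price processes in an arbitrary filtration. A density between $f$ and $h$ exists if and only if, at each time, the best expected return of a positive portfolio, weighted by $f$, does not exceed the worst one, weighted by $h$. This gives an exact formula for the best gain-loss ratio. For $1<q<\infty$ a majorant exists if and only if an explicit maximal function belongs to $L^q$, and the least norm of a majorant is found within the factor $\min\{p,q\}\le 2$, where $1/p+1/q=1$. The maximal function criterion also holds, with constants independent of $N$, in $N$-period models whose increments lie on the vertices of a simplex. For general $N$-period models we prove that the scalar backward recursion known for $q=1$ has no analogue.
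\end{abstract}

\maketitle

\section*{Introduction}
Consider a frictionless market on a probability space $(\Omega,\F,\PP)$ with discounted prices $S$, and let $K\subset L^\infty$ be the space of bounded trading gains. We call $g\in L^1_+$ a \emph{martingale density} if $\E(gX)=0$ for all $X\in K$, and denote the cone of such $g$ by $\M$. Its non-zero elements are the constant multiples of densities of (local) martingale measures.

By the Dalang-Morton-Willinger theorem \cite{DMW}, an arbitrage-free market in finite discrete time has a bounded strictly positive martingale density. In general this density cannot be kept away from zero: see \cite[Remark 7.5]{RasSte} and \cite[Remark 6.5.2]{DS06}. This leads to the following problem \cite{RokSch}. Given $f\in L^q_+$, decide whether $f$ has a \emph{majorant} in $L^q$, that is, an element $g$ with
\begin{equation}\label{0.1}
g\in\M\cap L^q,\qquad g\ge f.
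\end{equation}
Let $m_q$ be the infimum of $\|g\|_q$ over all majorants, $\inf\varnothing=\infty$, and let $1/p+1/q=1$. For $p<\infty$ a majorant exists if and only if
\begin{equation}\label{0.2}
v_p:=\sup\{\E(fX):X\in K,\ \|X^-\|_p\le1\}<\infty,
\end{equation}
see \cite{RokSch}, \cite{Lei}. When $f=1$, the number $v_2$ is the best Sortino ratio in the market, and $1+v_1$ is the best gain-loss ratio of \cite{BerLed}.

The equivalence of \eqref{0.1} and \eqref{0.2} is a form of the Hahn-Banach theorem, and it does not tell us when either condition holds. The same is true of the dual descriptions of two-sided bounds in \cite{ADR}, \cite{BiaPin}, \cite{BioDiN}. Densities in $L^q$ or $L^\infty$ without a lower bound are treated in \cite{Str}, \cite{KabStr}. Effective criteria for \eqref{0.1} were found by Rokhlin \cite{Rok}, for one period and all $q$, and for several periods and $q=1$. The latter result is as follows.

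\begin{theorem}[{\cite[Theorem 4.1]{Rok}}]\label{T0}
Let $(S_n)_{n=0}^N$ be bounded and arbitrage-free, and let $f\in L^1$ be strictly positive. Denote by $\mu_n$ the Minkowski function of the convex hull of the conditional support of $\Delta S_{n+1}$ given $\F_n$. Then $f$ has a majorant in $L^1$ if and only if the random variables
$$\beta_N=f,\qquad \beta_n=\E(\beta_{n+1}|\F_n)+\mu_n\bigl(-\E(\beta_{n+1}\Delta S_{n+1}|\F_n)\bigr)$$
are integrable.
\end{theorem}

We know of no effective criterion for $q>1$ in a general model with more than one period. This range contains the Sortino ratio, and also the question of densities that are bounded both above and below. The purpose of this paper is to solve the problem for all $q>1$ when prices are continuous, and to show how much of the solution survives in discrete time.

Let $\beta_t(f)$ and $\alpha_t(f)$ be the best and the worst values of $\E(fX_T/X_t|\F_t)$ over positive wealth processes $X$. Our first result (Theorem \ref{T1}) is that for continuous prices a lower and an upper bound can be treated separately:
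\begin{equation}\label{0.3}
f\le g\le h\ \text{ for some }g\in\M\quad\Longleftrightarrow\quad\beta(f)\le\alpha(h).
\end{equation}
This settles the case $q=\infty$ exactly. The second result (Theorem \ref{T2}) concerns $1<q<\infty$. Let $\widehat Z$ be the density process of the martingale measure of least $L^q$ norm; it does not depend on $f$. Then
\begin{equation}\label{0.4}
m_q\le\Bigl\|\widehat Z_T\sup_{t\le T}\frac{\beta_t(f)}{\widehat Z_t}\Bigr\|_q\le p\,m_q.
\end{equation}
We also give a majorant in closed form that determines both $m_q$ and $v_p$ within the factor $q$. The constants $p$ and $q$ are the best possible. No reverse H\"older or Muckenhoupt condition is imposed, and the number of assets may be infinite.

In discrete time \eqref{0.4} holds for every $N$ if the conditional supports of the increments are affinely independent (Theorem \ref{T3}). Our positive results do not cover general jumps, and they fail already for a trinomial step. In fact, one additional period can encode an arbitrary non-increasing penalty on small values of the density (Theorem \ref{T4}). It follows that for $1<q<\infty$ no random variable can play the part of $\beta_n$ in Theorem \ref{T0}.

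Several tools are borrowed. The envelopes are constructed as in superhedging theory \cite{ElKQue}, with wealth processes in place of densities. The leverage argument in Lemma \ref{L2} is the usual one for continuous prices; see \cite[Section 3]{KarRuf}. Lemma \ref{L3} is due in substance to \cite{DS96} and \cite{GraKra}, and the change of measure in Section 3 is the one used in quadratic hedging \cite{GLP}. The equivalence \eqref{0.3} is analogous to Edwards' separation theorem for Choquet simplices \cite{Edw}.

\section{Continuous model}
Fix a filtration $(\F_t)_{0\le t\le T}$ satisfying the usual conditions, with $\F_T=\F$, and a family $(S^i)_{i\in I}$ of continuous semimartingales starting at zero. The set $I$ is arbitrary, and martingales of the filtration may jump. A \emph{gain process} is a bounded process of the form $G=\sum H^i\cdot S^i$, where the sum is finite and the $H^i$ are bounded and predictable. The space $K$ consists of the terminal values $G_T$. For $g\in L^1$ we write $Z^g_t=\E(g|\F_t)$.

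In Sections 1--3 we assume that \emph{$\M$ contains a strictly positive element}. For finite $I$ this is the condition of no free lunch with vanishing risk \cite{DS94}.

Let $\X$ be the set of processes $X=1+G$ that are bounded away from zero by a constant. This set is stable under switching. Namely, if $X,X'\in\X$ and $\Gamma\in\F_t$, then replacing $X$ by $X_tX'/X'_t$ after time $t$ on $\Gamma$ gives an element of $\X$. For $f\in L^1_+$ define the \emph{envelopes}
\begin{equation}\label{1.1}
\alpha_t(f)=\essinf_{X\in\X}\E\Bigl(f\frac{X_T}{X_t}\Big|\F_t\Bigr),\qquad
\beta_t(f)=\esssup_{X\in\X}\E\Bigl(f\frac{X_T}{X_t}\Big|\F_t\Bigr).
\end{equation}
Note that $\alpha_t(f)\le Z^f_t\le\beta_t(f)$, with equalities for $t=T$.

Call a semimartingale $Y$ \emph{balanced} if $Y_-\cdot S^i+[Y,S^i]$ is a local martingale for every $i\in I$. Balanced semimartingales form a linear space.

\begin{lemma}\label{L1}
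{\rm(a)} If $Y$ is balanced and $\theta$ is an adapted c\`adl\`ag process of finite variation, then $\theta Y$ is balanced.

{\rm(b)} An element $g\in L^1_+$ belongs to $\M$ if and only if $Z^g$ is balanced. In this case $Z^gG$ is a martingale for every gain process $G$.
\end{lemma}
{\sc Proof.} (a) Since $S^i$ is continuous, $[\theta Y,S^i]=\theta_-\cdot[Y,S^i]$. Hence
$$(\theta Y)_-\cdot S^i+[\theta Y,S^i]=\theta_-\cdot\bigl(Y_-\cdot S^i+[Y,S^i]\bigr).$$

(b) Integration by parts gives
$$Z^gG=G\cdot Z^g+\sum H^i\cdot\bigl(Z^g_-\cdot S^i+[Z^g,S^i]\bigr).$$
If $Z^g$ is balanced, then $Z^gG$ is a local martingale dominated by a multiple of $Z^g$. So it is a martingale, and $\E(gG_T)=0$. Conversely, if $g\in\M$, then $\E(Z^g_\tau G_\tau)=\E(gG_\tau)=0$ for all stopping times $\tau$, so $Z^gG$ is a martingale. Take for $G$ the process $S^i$ stopped on leaving a bounded interval. $\square$

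\begin{lemma}\label{L2}
Let $f,h\in L^1_+$.
\begin{itemize}
\item[(a)] If $g\in\M$, then $g\ge f$ implies $Z^g\ge\beta(f)$, and $g\le h$ implies $Z^g\le\alpha(h)$.
\item[(b)] If $\E\beta_0(f)<\infty$, then $\beta(f)$ has a c\`adl\`ag version, which is a balanced supermartingale.
\item[(c)] $\alpha(h)$ has a c\`adl\`ag version, which is a balanced submartingale.
\end{itemize}
\end{lemma}
{\sc Proof.} Statement (a) follows from the identity $\E(gX_T/X_t|\F_t)=Z^g_t$.

(b) Write $\beta=\beta(f)$. By switching, the family in \eqref{1.1} is directed upwards. So for $s\le t$ and $X\in\X$ we have
$$\E(\beta_tX_t|\F_s)=\esssup_{X'\in\X}\E\Bigl(fX_t\frac{X'_T}{X'_t}\Big|\F_s\Bigr)\le\beta_sX_s.$$
Thus $\beta X$ is a supermartingale, and in particular so is $\beta$. The function $t\mapsto\E\beta_t=\sup_X\E(fX_T/X_t)$ is non-increasing and lower semicontinuous, hence right-continuous. Therefore $\beta$ has a c\`adl\`ag version.

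Let $-A$ be the predictable finite variation part of $\beta$, and let $D$ be that of the continuous semimartingale $\beta_-\cdot S^i+[\beta,S^i]$. For a bounded predictable $\pi$, the stochastic exponential $X=\mathscr E(\pi\cdot S^i)$ belongs locally to $\X$. The predictable finite variation part of $\beta X$ equals $X\cdot(\pi\cdot D-A)$. Hence $\pi\cdot D-A$ is non-increasing. Taking $\pi=n\,dD/d\mathrm{Var}(D)$ we get $n\mathrm{Var}(D)\le A$ for all $n$. So $D=0$.

(c) The proof is the same with the inequalities reversed. The function $t\mapsto\E\alpha_t(h)$ is now non-decreasing and upper semicontinuous. $\square$

We always use these versions. For a strictly positive $g^0\in\M$ with density process $Z^0$ put
\begin{equation}\label{1.2}
\Theta(f,g^0)=g^0\sup_{t\le T}\frac{\beta_t(f)}{Z^0_t},\qquad
\vartheta(h,g^0)=g^0\inf_{t\le T}\frac{\alpha_t(h)}{Z^0_t}.
\end{equation}
If $\E\beta_0(f)=\infty$, we set $\Theta(f,g^0)=\infty$. We can now state the separation theorem.

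\begin{theorem}\label{T1}
For $f,h\in L^1_+$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $f\le h$ and $\E(fX^+)\le\E(hX^-)$ for all $X\in K$;
\item[(ii)] there exists $g\in\M$ such that $f\le g\le h$;
\item[(iii)] $\beta_t(f)\le\alpha_t(h)$ a.s. for every $t\in[0,T]$.
\end{itemize}
Moreover, let $g^0\in\M$ be strictly positive. Then these conditions hold for the pair $(\vartheta(h,g^0),h)$. They also hold for the pair $(f,\Theta(f,g^0))$ whenever $\Theta(f,g^0)$ is integrable.
\end{theorem}

This contains the case $q=\infty$. We use the convention $0/0=0$.

\begin{corollary}\label{C1}
{\rm(a)} For $f\in L^\infty_+$ we have $m_\infty=\sup_t\|\beta_t(f)/\alpha_t(1)\|_\infty$.

{\rm(b)} For a strictly positive $f\in L^1$, the best gain-loss ratio
$$\inf\{\lambda\ge1:\E(fX^+)\le\lambda\E(fX^-)\ \text{for all }X\in K\}$$
equals $\sup_t\|\beta_t(f)/\alpha_t(f)\|_\infty$.

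{\rm(c)} An equivalent local martingale measure with bounded density exists if and only if $\inf_t\alpha_t(1)>0$ a.s.

{\rm(d)} An equivalent local martingale measure with density bounded above and away from zero exists if and only if, for some constant $C$,
$$C^{-1}\le\E(X_T/X_t|\F_t)\le C\quad\text{for all }X\in\X,\ t\in[0,T].$$
\end{corollary}

Now let $1<q<\infty$. We assume in addition that $\M\cap L^q$ contains a strictly positive element. For $f>0$ this is obviously necessary for \eqref{0.1}. Let $\widehat x$ be the element of least norm in the closure of $1+K$ in $L^p$. The following lemma is proved in Section 3.

\begin{lemma}\label{L3}
We have $\widehat x>0$ a.s. and $\widehat g:=\widehat x^{\,p-1}\in\M\cap L^q$. There is a positive continuous adapted process $\widehat X$ with $\widehat X_0=1$, $\widehat X_T=\widehat x$, such that $Z^g\widehat X$ is a local martingale for every $g\in\M$ and a martingale for every $g\in\M\cap L^q$.
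\end{lemma}

By H\"older's inequality, $\widehat g/\E\widehat g$ has the least $L^q$ norm among densities of local martingale measures. Put $\widehat Z=Z^{\widehat g}$. Our main criterion is the following.

\begin{theorem}\label{T2}
Let $1<q<\infty$ and $f\in L^q_+$, and suppose that $\M\cap L^q$ contains a strictly positive element. Put $\Theta=\Theta(f,\widehat g)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $v_p<\infty$;
\item[(ii)] $f$ has a majorant in $L^q$;
\item[(iii)] $\Theta\in L^q$.
\end{itemize}
If they hold, then
\begin{equation}\label{1.3}
m_q\le\|\Theta\|_q\le p\,m_q.
\end{equation}
Furthermore, let $A$ be the predictable increasing process in the Doob-Meyer decomposition of $\beta(f)$. Then
\begin{equation}\label{1.4}
g^*=f+\widehat g\int_0^T\frac{dA_t}{\widehat Z_{t-}}
\end{equation}
is a majorant of $f$ in $L^q$, and
\begin{equation}\label{1.5}
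m_q\le\|g^*\|_q\le q\,m_q,\qquad v_p\le\|g^*-f\|_q\le q\,v_p.
\end{equation}
None of the constants in \eqref{1.3}, \eqref{1.5} can be improved.
\end{theorem}

\begin{remark}
The smaller of the numbers $\|\Theta\|_q$, $\|g^*\|_q$ lies between $m_q$ and $\min\{p,q\}m_q\le2m_q$. For $f=1$ and $q=2$, the second estimate in \eqref{1.5} gives the best Sortino ratio of any continuous market within the factor $2$.
\end{remark}

\begin{remark}
Every majorant satisfies $Z^g_t\ge\beta_t(f)$. The variable $\beta_t(f)\widehat Z_T/\widehat Z_t$ is the cheapest way, in the $L^q$ norm, to continue a martingale density from the level $\beta_t(f)$ at a single time $t$. Condition (iii) says that only the pointwise supremum of these continuations has to be controlled.
\end{remark}

\section{Proof of Theorem \ref{T1}}
Everything rests on the following construction.

\begin{lemma}\label{L4}
Let $Y$ be a balanced supermartingale and $U$ a balanced submartingale with $0\le Y\le U$. Then there exists $g\in\M$ such that $Y_T\le g\le U_T$.
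\end{lemma}
{\sc Proof.} Fix a strictly positive $g^0\in\M$ with density process $Z^0$, and let $\varepsilon\in(0,1)$. The process $D=U+\varepsilon Z^0-Y$ is a balanced submartingale, and its paths are bounded away from zero. Let $-A$ and $A'$ be the predictable finite variation parts of $Y$ and $U$. Both $A$ and $A'$ are increasing, and $D-C$ is a local martingale for $C=A+A'$. Put
$$\Lambda=\mathscr E\Bigl(\frac1{D_-}\cdot C\Bigr),\qquad
\theta=\frac1\Lambda\Bigl(\frac{\Lambda_-}{D_-}\cdot A\Bigr).$$
The process $\theta$ is predictable and of finite variation, with $\theta_0=0$. Since $0\le\Lambda\theta\le\Lambda-1$, it takes values in $[0,1]$. From $d(\Lambda\theta)=\theta\,d\Lambda+\Lambda_-\,d\theta$ we obtain
$$\theta\,dC+D_-\,d\theta=dA.$$
As $\theta$ is predictable, integration by parts gives
$$\theta D=\theta\cdot D+D_-\cdot\theta=\theta\cdot(D-C)+A.$$
Hence $Z=Y+\theta D$ is a local martingale. It is balanced by Lemma \ref{L1}(a), and $Y\le Z\le U+\varepsilon Z^0$. The upper bound is a non-negative submartingale on $[0,T]$, so it is of class (D). Thus $Z$ is a martingale, and $g_\varepsilon=Z_T\in\M$ by Lemma \ref{L1}(b).

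We have $Y_T\le g_\varepsilon\le U_T+\varepsilon g^0$, so the family $(g_\varepsilon)$ is relatively weakly compact in $L^1$. The cone $\M$ is weakly closed because $K\subset L^\infty$. Any weak cluster point of $g_\varepsilon$ as $\varepsilon\to0$ is the required element. $\square$

\smallskip
{\sc Proof of Theorem \ref{T1}.} (ii) $\Longrightarrow$ (i). For $X\in K$ we have
$$\E(fX^+)\le\E(gX^+)=\E(gX^-)\le\E(hX^-).$$

(i) $\Longrightarrow$ (iii). Take $X,X'\in\X$ and $\Gamma\in\F_t$. Put $a=I_\Gamma X_T/X_t$ and $b=I_\Gamma X'_T/X'_t$. Then $a-b\in K$, and
$$\E(fa)=\E\bigl(f(a-b)^++f(a\wedge b)\bigr)\le\E\bigl(h(a-b)^-+h(a\wedge b)\bigr)=\E(hb).$$
Since $\Gamma$, $X$ and $X'$ are arbitrary, (iii) follows.

(iii) $\Longrightarrow$ (ii). We have $\E\beta_0(f)\le\E h<\infty$. By Lemma \ref{L2}, we may apply Lemma \ref{L4} to $Y=\beta(f)$ and $U=\alpha(h)$.

It remains to prove the last two assertions. Consider the processes
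$$Y_t=Z^0_t\inf_{s\le t}\frac{\alpha_s(h)}{Z^0_s},\qquad
U_t=Z^0_t\sup_{s\le t}\frac{\beta_s(f)}{Z^0_s}.$$
Each is the product of $Z^0$ and a monotone process, so both are balanced by Lemma \ref{L1}(a). The first is a supermartingale with $Y\le\alpha(h)$ and $Y_T=\vartheta(h,g^0)$. The second satisfies $U\ge\beta(f)$ and $U_T=\Theta(f,g^0)$, and it is a submartingale if $U_T$ is integrable. Apply Lemma \ref{L4} to the pairs $(Y,\alpha(h))$ and $(\beta(f),U)$. $\square$

\smallskip
{\sc Proof of Corollary \ref{C1}.} The envelopes are positively homogeneous. So (a) and (b) follow from Theorem \ref{T1} with $h=\lambda$ and $h=\lambda f$ respectively.

(c) If $g\in\M$ and $0<g\le1$, then $\alpha(1)\ge Z^g$, and the paths of $Z^g$ are bounded away from zero. Conversely, if $\inf_t\alpha_t(1)>0$, then $\vartheta(1,g^0)>0$, and there is $g\in\M$ between $\vartheta(1,g^0)$ and $1$.

(d) A density with $1\le g\le\lambda$ exists if and only if $\beta(1)\le\lambda\alpha(1)$. Since $\alpha(1)\le1\le\beta(1)$, such a $\lambda$ exists if and only if $\beta(1)$ and $1/\alpha(1)$ are bounded. $\square$

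\section{Proof of Theorem \ref{T2}}
{\sc Proof of Lemma \ref{L3}.} Choose gain processes $G^n$ such that $\|1+G^n_T\|_p\to\|\widehat x\|_p$. Stopping $1+G^n$ when it hits zero does not increase this norm, so we may assume that $1+G^n\ge0$. By uniform convexity, $1+G^n_T\to\widehat x$ in $L^p$. Hence $\widehat x\ge0$. The first-order condition for the minimum reads $\E(\widehat x^{\,p-1}X)=0$, $X\in K$. So $\widehat g\in\M\cap L^q$.

Fix a strictly positive $g^0\in\M\cap L^q$ with $\E g^0=1$. Let $Z^0$ be its density process and $\Q^0=g^0\PP$. The $G^n$ are continuous $\Q^0$-martingales whose terminal values converge in $L^1(\Q^0)$. Therefore $1+G^n$ converges, uniformly in probability, to a continuous $\Q^0$-martingale $\widehat X\ge0$ with $\widehat X_0=1$ and $\widehat X_T=\widehat x$.

Let $g\in\M$. The $G^n$ are also martingales under the equivalent measure proportional to $(g+g^0)\PP$. A uniform limit in probability of continuous local martingales starting at zero is a local martingale. So $(Z^g+Z^0)\widehat X$ is a $\PP$-local martingale, and hence so is $Z^g\widehat X$. If $g\in L^q$, then $\E(g\widehat x)=\lim\E(g(1+G^n_T))=\E g$. In this case the non-negative local martingale $Z^g\widehat X$ is a martingale.

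It remains to show that $\widehat x>0$. For any stopping time $\sigma$,
$$\E(\widehat x^{\,p}|\F_\sigma)=\widehat Z_\sigma\widehat X_\sigma\le\E(\widehat x^{\,p}|\F_\sigma)^{1/q}\widehat X_\sigma,$$
and so $\E(\widehat x^{\,p}|\F_\sigma)^{1/p}\le\widehat X_\sigma$. By H\"older's inequality,
$$Z^0_\sigma\widehat X_\sigma=\E(g^0\widehat x|\F_\sigma)\le\E\bigl((g^0)^qI_{\{\widehat x>0\}}\big|\F_\sigma\bigr)^{1/q}\widehat X_\sigma.$$
Take $\sigma=\sigma_k=\inf\{t:\widehat X_t\le1/k\}\wedge T$. By continuity $\widehat X_{\sigma_k}\ge1/k$, and we may divide by it:
$$(Z^0_{\sigma_k})^q\le\E\bigl((g^0)^qI_{\{\widehat x>0\}}\big|\F_{\sigma_k}\bigr).$$
The process $\widehat X$ is absorbed at zero. So the event $\{\widehat x=0\}=\{\lim_k\widehat X_{\sigma_k}=0\}$ belongs to $\bigvee_k\F_{\sigma_k}$. On this event the right-hand side tends to zero, while $\inf_tZ^0_t>0$ a.s. Thus $\PP(\widehat x=0)=0$. $\square$

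The next lemma is the quantitative form of the equivalence of \eqref{0.1} and \eqref{0.2}; compare \cite[Lemma 2.2]{Rok}.

\begin{lemma}\label{L5}
The number $v_p$ is the infimum of $\|g-f\|_q$ over all majorants $g$ of $f$ in $L^q$.
\end{lemma}
{\sc Proof.} For a majorant $g$ and $X\in K$ we have
$$\E(fX)=-\E((g-f)X)\le\|g-f\|_q\|X^-\|_p.$$
Conversely, let $v_p<\infty$. The functional $X\mapsto\E(fX)$ on $K$ is dominated by the sublinear functional $v_p\|X^-\|_p$. Extend it to $L^p$ under the same bound. The extension has the form $X\mapsto-\E(wX)$ with $w\ge0$ and $\|w\|_q\le v_p$. Then $g=f+w$ is a majorant. $\square$

We shall use the Garsia-Neveu lemma \cite[VI.99]{DelMey} in the following form. Let $B$ be an integrable predictable increasing process with $B_0=0$, and let $\eta\ge0$. If
$$\E(B_\infty-B_\tau|\F_\tau)\le\E(\eta|\F_\tau)$$
for all stopping times $\tau$, then $\|B_\infty\|_q\le q\|\eta\|_q$.

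\smallskip
{\sc Proof of Theorem \ref{T2}.} Conditions (i) and (ii) are equivalent by Lemma \ref{L5}. If $\Theta\in L^q$, then Theorem \ref{T1} gives $g\in\M$ with $f\le g\le\Theta$. So (iii) implies (ii), and $m_q\le\|\Theta\|_q$.

Now let $g$ be any majorant of $f$ in $L^q$, and write $\beta=\beta(f)$. Consider the finite measure $\PP^*=\widehat g^{\,q}\PP$. Since $\widehat g^{\,q}=\widehat g\,\widehat x$, Lemma \ref{L3} shows that its density process is $\widehat Z\widehat X$. Denote by $\|\cdot\|_*$ the norm of $L^q(\PP^*)$, and by $\E^*$ conditional expectations under $\PP^*$. Thus $\|\widehat g\eta\|_q=\|\eta\|_*$ for every $\eta$. Put
$$L=Z^g/\widehat Z,\qquad Y=\beta/\widehat Z.$$
By Lemma \ref{L3}, $L$ is a $\PP^*$-martingale. By Lemma \ref{L2}(a), $0\le Y\le L$. Doob's inequality gives
$$\|\Theta\|_q=\Bigl\|\sup_tY_t\Bigr\|_*\le p\|L_T\|_*=p\|g\|_q.$$
This proves (ii) $\Longrightarrow$ (iii) and \eqref{1.3}.

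Next put $B=(1/\widehat Z_-)\cdot A$ and $Z^*=\beta+\widehat ZB$, so that $Z^*_T=g^*$. Since $B$ is predictable, $\widehat ZB=B\cdot\widehat Z+A$. Hence $Z^*$ is a non-negative local martingale, and it is balanced by Lemma \ref{L1}(a). We have $\E(\widehat gB_T)=\E(\widehat Z_-\cdot B)_T=\E A_T$. Also $\E\beta_0=\E f+\E A_T$, because $\beta\le Z^g$ is of class (D). So $\E Z^*_T=\E Z^*_0$. Therefore $Z^*$ is a martingale and $g^*\in\M$.

By Lemma \ref{L3}, $Y+B=Z^*/\widehat Z$ is a $\PP^*$-local martingale. It is non-negative, so $B_T$ is $\PP^*$-integrable. As $Y\le L$, the process $Y+B$ is then a $\PP^*$-martingale. For a stopping time $\tau\le T$ we get
\begin{equation}\label{3.1}
\E^*(Y_T+B_T-B_\tau|\F_\tau)=Y_\tau\le\E^*(L_T|\F_\tau).
\end{equation}
Move $Y_T$ to the right-hand side and apply the Garsia-Neveu lemma with $\eta=L_T-Y_T$:
$$\|g^*-f\|_q=\|B_T\|_*\le q\|L_T-Y_T\|_*=q\|g-f\|_q.$$
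Finally, keep the filtration constant after $T$, and extend $B$ by a single jump of size $Y_T$ at time $T+1$. The extended process is predictable, and by \eqref{3.1} the lemma applies to it with $\eta=L_T$:
$$\|g^*\|_q=\|Y_T+B_T\|_*\le q\|L_T\|_*=q\|g\|_q.$$
Taking the infimum over $g$ and using Lemma \ref{L5}, we obtain \eqref{1.5}. The constants are shown to be optimal in Example 5.2. $\square$

\section{$N$-period model}
Let $(S_n)_{n=0}^N$ be a bounded, arbitrage-free, $d$-dimensional process adapted to a filtration $(\F_n)_{n=0}^N$ with $\F_N=\F$. The space $K$ consists of the gains of bounded predictable strategies. Throughout this section $1<q<\infty$.

Suppose first that the conditional support of $\Delta S_n$ given $\F_{n-1}$ is a.s. an affinely independent set, $n=1,\dots,N$. This includes every binomial model. The filtration may contain any further information, so the market need not be complete. Put $\HH_n=\F_{n-1}\vee\sigma(\Delta S_n)$. Given $\F_{n-1}$, an $\HH_n$-measurable variable takes at most $d+1$ values.

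There is exactly one $\HH_n$-measurable $z_n$ such that
$$\E(z_n|\F_{n-1})=1,\qquad\E(z_n\Delta S_n|\F_{n-1})=0,$$
and it is strictly positive. Existence and positivity follow from the Dalang-Morton-Willinger theorem, and uniqueness from affine independence. For the same reason, a non-negative integrable adapted process $Z$ equals $Z^g$ for some $g\in\M$ if and only if
\begin{equation}\label{4.1}
\E(Z_n|\HH_n)=z_nZ_{n-1},\qquad n=1,\dots,N.
\end{equation}

Put $\beta_N=f$, and let $\beta_{n-1}\in[0,\infty]$ be the largest of the values that $\E(\beta_n|\HH_n)/z_n$ takes given $\F_{n-1}$. This is the recursion of Theorem \ref{T0} in the present case. Define also
\begin{gather*}
R_N=1,\qquad\rho_n=\E(R_n^{1-p}|\HH_n),\qquad R_{n-1}=\E(z_n^q\rho_n^{1-q}|\F_{n-1}),\\
\widehat Z_0=R_0^{1-p},\qquad\widehat Z_n=\widehat Z_{n-1}z_nR_n^{1-p}/\rho_n.
\end{gather*}
By backward induction, $1\le R_n<\infty$ and $0<\rho_n\le1$.

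\begin{theorem}\label{T3}
Suppose that the conditional supports of the increments are affinely independent. Let $f\in L^q_+$ and $\Theta=\widehat Z_N\max_n\beta_n/\widehat Z_n$. Then $f$ has a majorant in $L^q$ if and only if $\Theta\in L^q$, and
$$m_q\le\|\Theta\|_q\le p\,m_q.$$
\end{theorem}
{\sc Proof.} The process $\widehat Z$ satisfies \eqref{4.1}. Put $\widehat X_n=\widehat Z_n^{q-1}R_n$. Since $(p-1)(q-1)=1$, we have $\widehat X_0=1$ and
$$\widehat X_n=\widehat X_{n-1}z_n^{q-1}\rho_n^{1-q}/R_{n-1}.$$
Thus $\widehat X_n$ is $\HH_n$-measurable and $\E(z_n\widehat X_n|\F_{n-1})=\widehat X_{n-1}$. By \eqref{4.1}, $Z^g\widehat X$ is a martingale for every $g\in\M$. In particular, $\widehat Z\widehat X$ is the density process of the finite measure $\widehat Z_N^q\PP$, and $Z^g/\widehat Z$ is a martingale under this measure. If $g\ge f$, then $Z^g\ge\beta$ by \eqref{4.1} and induction. Doob's inequality now gives $\|\Theta\|_q\le p\|g\|_q$, as in Section 3.

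Conversely, let $\Theta\in L^q$. Put $Y=\beta/\widehat Z$ and $Y^*_n=\max_{k\le n}Y_k$. For an $\F_n$-measurable $\eta\ge0$ put
$$\Pi_n\eta=\frac{\E(\eta R_n^{1-p}|\HH_n)}{\rho_n}=\frac{\E(\widehat Z_n\eta|\HH_n)}{z_n\widehat Z_{n-1}}.$$
We construct an adapted process $L$ with $Y\le L\le Y^*$, starting from $L_0=Y_0$. Given $L_{n-1}$, we have
$$\Pi_nY_n\le Y_{n-1}\le L_{n-1}\le Y^*_{n-1}\le\Pi_nY^*_n<\infty.$$
So there is an $\HH_n$-measurable $\theta_n\in[0,1]$ such that $L_n=Y_n+\theta_n(Y_n^*-Y_n)$ satisfies $\Pi_nL_n=L_{n-1}$. The process $\widehat ZL$ is integrable and satisfies \eqref{4.1}. Its terminal value $g\in\M$ lies between $f$ and $\Theta$. $\square$

We now drop the assumption on the supports. The next theorem shows that a single period can then impose a much richer condition on the preceding ones than a lower bound.

\begin{theorem}\label{T4}
Let $V:(0,\infty)\to[0,\infty)$ be non-increasing. Let $\HH\subset\F$ be a $\sigma$-algebra and $\epsilon$ an $\HH$-measurable variable with values in $(0,1]$. On an extension of the probability space there exist a scalar increment $\xi$, $|\xi|\le1$, which is arbitrage-free given $\HH$, and a bounded $\HH\vee\sigma(\xi)$-measurable $f\ge0$ with the following property. For every $Z\in L^q_+(\HH)$ these conditions are equivalent:
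\begin{itemize}
\item[(a)] for some $c>0$ there is $g\in L^q(\HH\vee\sigma(\xi))$ such that
$$g\ge f,\qquad\E(g\xi|\HH)=0,\qquad\E(g|\HH)=cZ;$$
\item[(b)] for some $c>0$ we have $cZ\ge\epsilon$ and $\E V(cZ)<\infty$.
\end{itemize}
\end{theorem}
{\sc Proof.} Let $\kappa\ge0$ be the random integer with $2^{-\kappa}\le\epsilon<2^{1-\kappa}$. Put $u_{\kappa+1}=0$, and for $0\le k\le\kappa$ put
$$u_k=(1+V(2^{-k}))^{1-p},\qquad\pi_k=\tfrac14\,2^{-kp}(u_k-u_{k+1}).$$
Then $\pi_k\ge0$, $\pi_\kappa>0$ and $\sum\pi_k\le1/4$. Given $\HH$, let $\xi$ take the value $1$ with probability $1/4$, the value $-2^{k-\kappa}$ with probability $\pi_k$, and the value $0$ with the remaining probability, which is at least $1/2$. Put $f=2^{-\kappa}I_{\{\xi=1\}}$. Denote by $g_k$ the value of $g$ on $\{\xi=-2^{k-\kappa}\}$; it is an $\HH$-measurable variable.

(a) $\Longrightarrow$ (b). Put $z=cZ$. The conditions on $g$ imply that
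$$z\ge2^{-\kappa}/4\ge\epsilon/8,\qquad z\ge\sum_k\pi_kg_k,\qquad\sum_k2^k\pi_kg_k\ge1/4.$$
Let $j$ be the least $k\ge0$ with $2^kz>1/8$. Then $j\le\kappa$, and the terms with $k<j$ contribute at most $1/8$ to the last sum. By H\"older's inequality,
$$\frac18\le\sum_{k\ge j}2^k\pi_kg_k\le\E(g^q|\HH)^{1/q}\Bigl(\sum_{k\ge j}2^{kp}\pi_k\Bigr)^{1/p}\le\E(g^q|\HH)^{1/q}u_j^{1/p}.$$
Since $u_j^{-q/p}=1+V(2^{-j})$ and $2^{-j}<8z$, we obtain $V(8z)\le8^q\,\E(g^q|\HH)$. So (b) holds with the constant $8c$.

(b) $\Longrightarrow$ (a). Put $z=2cZ$, and let $j$ be the least $k\ge0$ with $2^{-k}\le z$. Then $j\le\kappa$. Define $g=f$ on $\{\xi=1\}$, and
$$g_k=2^{k(p-1)}/u_j\quad(j\le k\le\kappa),\qquad g_k=0\quad(k<j).$$
We have $\sum2^k\pi_kg_k=1/4$, which means that $\E(g\xi|\HH)=0$. The conditional mass assigned so far is at most $(2^{-\kappa}+2^{-j})/4\le z/2$. So we can choose the value of $g$ on $\{\xi=0\}$ in $[0,2z]$ to make $\E(g|\HH)=z$. Finally,
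$$\sum_k\pi_kg_k^q=\tfrac14u_j^{1-q}=\tfrac14\bigl(1+V(2^{-j})\bigr)\le1+V(1)+V(z/2),$$
because either $j=0$ or $2^{-j}>z/2$. Hence $g\in L^q$. $\square$

\begin{remark}
Apply Theorem \ref{T4} to any $N$-period model, with $\HH=\F_N$ and with a bounded strictly positive martingale density, suitably scaled, as $\epsilon$. Use $\xi$ as the increment of one of the assets in period $N+1$, and keep the others constant. Adding $\epsilon$ to a martingale density does not increase $V$. So $f$ has a majorant in $L^q$ if and only if the original model has a strictly positive $Z\in\M$ with $\E(Z^q+V(Z))<\infty$. Thus problem \eqref{0.1} for $N+1$ periods contains all these moment problems for $N$ periods.
\end{remark}

\section{Examples}
In Example 5.1 we compute the best gain-loss ratio of an incomplete diffusion model. Example 5.2 completes the proof of Theorem \ref{T2}. Examples 5.3 and 5.4 concern models with jumps.

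\smallskip
{\bf Example 5.1.} Let $w$ be a Brownian motion and $\zeta$ an independent exponential time with rate $r$. The filtration is generated by $w$ and $I_{\{\zeta\le t\}}$. Fix $a,b>0$ and put $k=b^2/2$. Let $\sigma$ be the minimum of $T$, $\zeta$ and the exit time of $w_t+bt$ from $(-a,a)$, and let $S_t=w_{t\wedge\sigma}+b(t\wedge\sigma)$. Then $g^0=\exp(-bS_T+k\sigma)$ belongs to $\M$. For $X\in\X$ we have
$$\E(X_T/X_t|\F_t)=\E_{\mathsf R}\bigl(e^{b(S_T-S_t)-k(\sigma-t)}\big|\F_t\bigr)\quad\text{on }\{t<\sigma\},$$
where $\mathsf R=g^0X_T\PP$. The density process of $\mathsf R$ is continuous, so $\zeta$ still has rate $r$ under $\mathsf R$. The integrand lies between $e^{-b(a+S_t)-k(T\wedge\zeta-t)}$ and $e^{b(a-S_t)}$.

By martingale representation for $w$, the choice of $X$ can concentrate $\mathsf R$, up to an arbitrarily small error, on any set of price paths of positive Wiener measure. Take the paths that reach $a$ almost at once, or those that move almost at once close to $-a$ and stay there without exiting. We find that on $\{t<\sigma\}$
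$$\beta_t(1)=e^{b(a-S_t)},\qquad\alpha_t(1)=e^{-b(a+S_t)}\,\frac{r+ke^{-(r+k)(T-t)}}{r+k}.$$
After $\sigma$ both envelopes equal $1$. By Corollary \ref{C1}, the best gain-loss ratio is
$$e^{2ab}\,\frac{r+k}{r+ke^{-(r+k)T}}.$$
It stays bounded as $T\to\infty$, although the essential supremum of $g^0$ is $e^{2ab+kT}$ times its essential infimum.

\smallskip
{\bf Example 5.2.} Let $T=1$, and let $\zeta$ be uniform on $(0,1)$ and independent of a Brownian motion $w$. Take the filtration generated by $w$ and $I_{\{\zeta\le t\}}$, and put $S=w$. Then $\widehat g=1$. By Lemma \ref{L1}(a), every adapted c\`adl\`ag process of finite variation is balanced. For a continuous $\varphi\ge0$ on $[0,1]$ put
$$\overline\varphi(t)=\frac1{1-t}\int_t^1\varphi(s)\,ds,\qquad
\widetilde\varphi(t)=\int_0^t\frac{\varphi(s)}{1-s}\,ds.$$
By Hardy's inequalities with their sharp constants, the operators $\varphi\mapsto\overline\varphi$ and $\varphi\mapsto\widetilde\varphi$ have norms $p$ and $q$ on $L^q(0,1)$. The process
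$$L_t=\overline\varphi(t)I_{\{t<\zeta\}}+\varphi(\zeta)I_{\{\zeta\le t\}}$$
is a balanced martingale.

For $f=\varphi(\zeta)$ we have $f\in\M$, $\beta(f)=L$, $m_q=\|\varphi\|_q$ and $\Theta\ge\overline\varphi(\zeta)$. So the constant $p$ in \eqref{1.3} is optimal.

Now let $\tau$ be the time at which $w$ hits a level $n$, and put $f=\overline\varphi(\tau)I_{\{\tau<\zeta\}}$. We claim that $\beta(f)$ coincides with
$$Y_t=\overline\varphi(t\wedge\tau)I_{\{t\wedge\tau<\zeta\}}.$$
The process $Y$ is a bounded balanced supermartingale with $Y_1=f$ and compensator $A_t=\widetilde\varphi(t\wedge\tau\wedge\zeta)$. Hence $YX$ is a supermartingale for $X\in\X$, and $\beta(f)\le Y$. From time $\tau\wedge\zeta$ on, $f$ is known and equality holds. Before that time, let $X_1/X_t$ approximate the normalized indicator of $\{\tau\le t+\delta\}$ and let $\delta\to0$. This gives $\beta_t(f)\ge\overline\varphi(t)$ and proves the claim.

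Thus $g^*=f+\widetilde\varphi(\tau\wedge\zeta)$. Another majorant is $g=L_{\tau\wedge1}=f+\varphi(\zeta)I_{\{\zeta\le\tau\}}$. As $n\to\infty$, both $\|g^*\|_q$ and $\|g^*-f\|_q$ tend to $\|\widetilde\varphi\|_q$, while both $\|g\|_q$ and $\|g-f\|_q$ tend to $\|\varphi\|_q$. So the constant $q$ is optimal in both estimates \eqref{1.5}.

The left-hand inequalities in \eqref{1.3} and \eqref{1.5} become equalities for $f=I_{\{w_1>0\}}$. In this case $\beta_t(f)=1$ for $t<1$, and $g^*=\Theta=1$. Every majorant satisfies $\E(g|w_1)=\E g\ge1$, so $m_q=1$ and $v_p=\|1-f\|_q$.

\smallskip
{\bf Example 5.3.} Let $N=1$, and let $\delta\in(0,1/4]$ be $\F_0$-measurable with $\E\delta^{1-q}=\infty$. Let $\xi=\Delta S_1$ take the values $1,0,-1$ with conditional probabilities $1/2$, $1/2-\delta$, $\delta$, and put $\F_1=\F_0\vee\sigma(\xi)$. For $f=1$ the formulas \eqref{1.1} give
$$\alpha_0=1/2+\delta,\qquad\beta_0=3/2-\delta,$$
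so $\beta\le3\alpha$. Further, $\widehat g=(1-\gamma\xi)^{p-1}$, where $\gamma\in(0,1)$ solves $(1-\gamma)^{p-1}=2\delta(1+\gamma)^{p-1}$. Hence $\widehat g\le2^{p-1}$ and $\widehat Z_0\ge1/4$, and $\Theta$ is bounded.

However, any $g\in\M$ with $g\ge1$ satisfies $g\ge1/(2\delta)$ on $\{\xi=-1\}$. So $\E g^q\ge2^{-q}\E\delta^{1-q}=\infty$. The criteria of Theorems \ref{T1}, \ref{T2} and \ref{T3} therefore fail for one trinomial step.

\smallskip
{\bf Example 5.4.} We show that the failure in Example 5.3 cannot be repaired by a different choice of the envelope or of the weight in the norm. Let $\HH$ be generated by atoms $D_j$ with $\PP(D_j)=2^{-j}$, $j\ge1$. Apply Theorem \ref{T4} with $V(y)=1/y$ and with $\epsilon=4^{-j}$ on $D_j$. Suppose that there were an $\HH$-measurable $\widetilde f$ and a solid space $E$ of random variables such that condition (a) is equivalent to
$$Z\in E\quad\text{and}\quad cZ\ge\widetilde f\ \text{ for some }c>0.$$
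For $q=1$ this is exactly the kind of description that the recursion of Theorem \ref{T0} provides.

For $J\subset\mathbb N$ let $Z_J=j2^{-j}$ on $D_j$ if $j\in J$, and $Z_J=1$ elsewhere. By Theorem \ref{T4}, $Z_J$ satisfies (a) if and only if $\sum_{j\in J}1/j<\infty$. Taking $J=\varnothing$ we see that $\widetilde f$ is bounded and $1\in E$. Hence all $Z_J$ belong to $E$. Let $t_j$ be the value of $2^j\widetilde f/j$ on $D_j$. Then
$$\sum_{j\in J}1/j<\infty\quad\Longleftrightarrow\quad\sup_{j\in J}t_j<\infty.$$
The choice $J=\mathbb N$ shows that $(t_j)$ is unbounded. But then there is a set $J$ along which $t_j\to\infty$ and which is so sparse that $\sum_{j\in J}1/j<\infty$. This is a contradiction.

\end{document}
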